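# A short proof of the dichotomy for Max $k$-Weight CSP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kar, Saha and Sahu recently determined the Boolean constraint languages for which Max $k$-Weight CSP has an efficient parameterized approximation scheme. We give a short, self-contained proof of their theorem. One greedy branching algorithm, analysed in two lemmas, replaces their two algorithms and their separate treatment of zero-valid constraints. It also removes a factor $2^{O(d)}$ from one of their running times, where $d$ is the arity. One reduction from Clique replaces their two reductions.

## 1. Introduction

### 1.1 The theorem

We identify a Boolean tuple with the set of its coordinates equal to $1$. A relation of arity $r$ is thus a family of subsets of $\{1,\dots,r\}$. Likewise, an assignment is the set of variables that it sets to $1$, which we call *selected*. We write $S+v$ for $S\cup\{v\}$ and $S-v$ for $S\setminus\{v\}$.

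Let $\Gamma$ be a finite set of relations of arity at most $d$, where $d\ge1$. An instance of **Max $k$-Weight CSP$(\Gamma)$** consists of $n$ variables, a budget $k$, and a collection of constraints with nonnegative rational weights. A constraint $C$ places pairwise distinct variables at the coordinates of a relation $R\in\Gamma$. Under an assignment $S$, the constraint *sees* the set of coordinates that hold selected variables. It is satisfied, written $S\models C$, if this set belongs to $R$.

Let $F(S)$ be the total weight of the constraints satisfied by $S$. Call $S$ *feasible* if $|S|\le k$, and let $\mathrm{OPT}$ be the largest value of $F$ on a feasible set. An *efficient parameterized approximation scheme* (EPAS) receives an instance and a rational $\varepsilon\in(0,1)$, and returns a feasible $S$ with $F(S)\ge(1-\varepsilon)\mathrm{OPT}$. It must run in time $f(k,\varepsilon)\,\ell^{O(1)}$, where $f$ is computable and $\ell$ is the bit length of the whole input.

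Let $\Gamma_+$ consist of the nonempty relations $R\in\Gamma$ with $\varnothing\notin R$. A coordinate $i$ of $R\in\Gamma_+$ is a *witness* if $\{i\}\in R$, and a *control* otherwise.

- $R$ is **Direct** if $\alpha-c\in R$ for every $\alpha\in R$ and every control $c\in\alpha$.
- $R$ is **Rooted** if every $\alpha\in R$ has a *root*: a witness $u\in\alpha$ such that $T+u\in R$ for every set $T\subseteq\alpha$ of controls.

**Theorem.**

**(a)** *If all relations in $\Gamma_+$ are Direct, or all are Rooted, then Max $k$-Weight CSP$(\Gamma)$ has a deterministic EPAS with running time*
$$2^{O(k\log(1+dk/\varepsilon))}\,\ell^{O(1)}.$$
*The same bound holds when $d$ varies and the relations are part of the input, provided that membership in them can be tested in time $\ell^{O(1)}$.*

**(b)** *Otherwise Max $k$-Weight CSP$(\Gamma)$ has no EPAS unless $\mathsf{FPT}=\mathsf{W[1]}$. This holds even for instances in which all weights are $1$ and no two constraints have the same set of variables.*

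### 1.2 Previous work and what is new

The dichotomy is due to Kar, Saha and Sahu [4, Theorem 1.1 and Remark 1.2]. To our knowledge, theirs is the only previous proof. Approximation schemes were known earlier for special cases, including Partial Vertex Cover [6, 8], bounded-frequency Maximum Coverage [9], and classes of cardinality-constrained Max-SAT [3, 7].

Our contribution is a simpler proof of the full theorem. The table compares the ingredients.

| Part | Proof in [4] | This paper |
|---|---|---|
| Rooted case | A branching algorithm, analysed with an isolation lemma, a degeneracy colouring, and removal and insertion estimates | One algorithm, with Lemmas 1 and 2 |
| Direct case | A second algorithm: colour coding, derandomization by splitters, contraction to masked "item" constraints, and a recursion with two branching rules and a potential function | The same algorithm, with one more paragraph in Lemma 1 |
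| Zero-valid constraints (those satisfied by $\varnothing$) | A lifting reduction, for which both algorithms must respect partial assignments | One clause in a definition |
| Hardness | Two reductions, one of them through a cyclic switch gadget | One reduction, with Lemma 3 |

There is also a small quantitative gain. The bound of [4] in the Direct case is $2^{O(d+k\log(1+dk/\varepsilon))}\ell^{O(1)}$. Part (a) removes the factor $2^{O(d)}$, which matters when $d$ varies.

The only external result we use is that Clique, parameterized by the clique size, is $\mathsf{W[1]}$-hard [2]. Several ideas are borrowed.

- From [4] we take the digraph of heavy interactions, which builds on [3, 7], and the grouping of variables that witness the same constraints. Lemma 1 merges two charging arguments of [4].
- Lemma 3 is a version of the "pinned conjunction" lemma of [4], with a shorter proof. Our simulation of the constants $0$ and $1$ also follows [4].
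- Lemma 2 extends Manurangsi's random replacement argument for Partial Vertex Cover [6].
- Bonnet, Escoffier, Paschos and Tourniaire [1] use branching on greedy choices in place of random separation.
- Komusiewicz and Sorge [5] use enumeration of connected sets for fixed-cardinality problems. They also prove that Densest $k$-Subgraph is $\mathsf{W[1]}$-hard parameterized by $k$ and degeneracy. Step 3 of our reduction is a standard count of this kind.

## 2. The algorithm: proof of part (a)

The algorithm grows a partial solution $K$ by branching on a small, greedily chosen set of variables. If an optimal solution $S\supseteq K$ meets this set, some branch makes progress. If it does not, we split $S\setminus K$ into pieces and replace each piece by a random greedy choice. This loses little in expectation. Randomness occurs only in the analysis.

We may assume $1\le k\le n$. Put
$$\mu=\max_{|S|\le1}F(S),\qquad \theta=\frac{\varepsilon\mu}{2k^2},\qquad \Delta=\frac{4dk^2}{\varepsilon},\qquad L=\Big\lceil\frac{2dk}{\varepsilon}\Big\rceil .$$
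Note that $\mu\le\mathrm{OPT}$.

### 2.1 Blocks and gains

A variable $u$ *owns* a constraint $C$ if $u$ occurs in $C$ and at least one of $\varnothing$ and $\{u\}$ satisfies $C$. Define a digraph $D$ on the variables as follows. For $u\ne v$, draw an arc $u\to v$ if the constraints that are owned by $u$ and contain $v$ have total weight greater than $\theta$.

The constraints owned by $u$ weigh at most $F(\varnothing)+F(\{u\})\le2\mu$ in total, and each has at most $d$ variables. Since $2d\mu=\Delta\theta$, every out-degree in $D$ is at most $\Delta$. (If $\mu=0$, there are no arcs.)

A *block* is a set of at most $k$ variables that induces a strongly connected subdigraph of $D$. All singletons and the empty set count as blocks. A nonempty block can be grown from one variable in at most $k-1$ steps, each adding an out-neighbour of the current set. Each step has at most $k\Delta$ choices. We can therefore list all blocks by testing at most $n(1+k\Delta)^k$ sets.

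For sets $K$ and $Y$ of variables, the *gain* $g_K(Y)$ is the total weight of the constraints satisfied by $K\cup Y$ but not by $K$.

### 2.2 Two lemmas

The first lemma is the only place where the hypothesis on $\Gamma_+$ is used.

**Lemma 1 (splitting).** *Let $S$ be feasible and let $K\subseteq S$. Suppose that no arc goes from $K$ to $S\setminus K$. Then $S\setminus K$ has a partition into nonempty blocks $S_1,\dots,S_r$ such that*
$$F(S)\le F(K)+\sum_{i=1}^r g_K(S_i)+\frac\varepsilon2\,\mathrm{OPT}.$$

*Proof.* In the Rooted case, partition $S\setminus K$ into singletons. In the Direct case, partition it into the strong components of $D[S\setminus K]$.

Call a constraint *negligible* if it contains distinct variables $u,v\in S$ such that $u$ owns it and $u\to v$ is not an arc. Each ordered pair $(u,v)$ accounts for weight at most $\theta$. So the negligible constraints weigh at most $k^2\theta\le\frac\varepsilon2\mathrm{OPT}$ in total. It now suffices to take a non-negligible constraint $C$ with $S\models C$ and $K\not\models C$, and to show that $K\cup S_i\models C$ for some $i$.

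Such a $C$ contains a variable $v\in S\setminus K$. No $u\in K$ owns $C$, because $u\to v$ is not an arc. It follows that $\varnothing\not\models C$. Indeed, otherwise every variable of $C$ would own $C$, so $K$ would contain no variable of $C$ and would satisfy it. Hence the relation of $C$ lies in $\Gamma_+$, the owners of $C$ are the variables at its witness coordinates, and variables of $K$ occur in $C$ only as controls.

*Rooted case.* Let $u\in S$ be the variable at a root of the set that $C$ sees under $S$. It is a witness, so $u\in S\setminus K$. The definition of a root gives $K+u\models C$.

*Direct case.* The witnesses of $C$ that lie in $S$ all lie in $S\setminus K$. Any two of them are joined by arcs in both directions, since $C$ is not negligible. So one component $S_i$ contains them all. Passing from $S$ to $K\cup S_i$ removes only controls from the set that $C$ sees. Removing them one at a time shows that $K\cup S_i\models C$. ∎

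The second lemma holds for arbitrary constraints of arity at most $d$.

**Lemma 2 (merging).** *Let $K$ be a set of variables and let $r\le k$. Let $Y_1,\dots,Y_r$ be independent random sets, each a uniformly chosen entry of a list of $L$ pairwise disjoint sets. (A list may repeat the empty set, and different lists may overlap or coincide.) Then $S'=K\cup Y_1\cup\dots\cup Y_r$ satisfies*
$$\mathbb E\,F(S')\ge\Big(1-\frac\varepsilon2\Big)\Big(F(K)+\sum_{i=1}^r\mathbb E\,g_K(Y_i)\Big).$$

*Proof.* Fix a constraint $C$. Say that a set *meets* $C$ if it contains a variable of $C$. At most $d$ entries of each list meet $C$. So with probability at least $1-kd/L\ge1-\varepsilon/2$, no $Y_j$ meets $C$.

If $K\models C$, this gives $\Pr[S'\models C]\ge1-\varepsilon/2$.

If $K\not\models C$, let $\mathcal E_i$ be the event that $K\cup Y_i\models C$ and no $Y_j$ with $j\ne i$ meets $C$. This event implies $S'\models C$. It also forces $Y_i$ to meet $C$, so the events $\mathcal E_i$ are pairwise disjoint. By independence,
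$$\Pr[S'\models C]\ge\sum_i\Pr[\mathcal E_i]\ge\Big(1-\frac\varepsilon2\Big)\sum_i\Pr[K\cup Y_i\models C].$$

Multiply these bounds by the weight of $C$ and sum over all constraints. ∎

### 2.3 The search

Compute $D$ and list its blocks. Then call Search$(\varnothing)$, and output the best set evaluated in Step 3 of any call.

> **Search$(K)$**
>
> 1. For each $s=1,\dots,k$, build a list $\mathcal L_s$ by doing the following $L$ times. Among the blocks of size at most $s$ that are disjoint from $K$ and from all earlier entries of $\mathcal L_s$, append one of maximum gain $g_K$. The empty block is always available.
> 2. Let $B$ be the set of variables outside $K$ that lie in a listed block or receive an arc from $K$.
> 3. Evaluate $F(S')$ for every feasible $S'$ with $K\subseteq S'\subseteq K\cup B$.
> 4. If $|K|<k$, call Search$(K+v)$ for every $v\in B$.

**Correctness.** Let $S$ be an optimal solution. Among the calls with $K\subseteq S$, consider one with $|K|$ largest. In this call $S\cap B=\varnothing$, since any $v\in S\cap B$ would lead to a call on $K+v\subseteq S$. In particular, no arc goes from $K$ to $S\setminus K$. Let $S_1,\dots,S_r$ be the blocks given by Lemma 1.

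Each $S_i$ is disjoint from $K\cup B$, so it was available at every step in the construction of $\mathcal L_{|S_i|}$. Hence every entry $Y$ of that list satisfies
$$|Y|\le|S_i|\qquad\text{and}\qquad g_K(Y)\ge g_K(S_i).$$
Choose $Y_i$ from $\mathcal L_{|S_i|}$ uniformly and independently, and put $S'=K\cup Y_1\cup\dots\cup Y_r$. Every outcome has $|S'|\le|S|\le k$ and is evaluated in Step 3. By Lemma 2 and then Lemma 1,
$$\mathbb E\,F(S')\ge\Big(1-\frac\varepsilon2\Big)\Big(F(K)+\sum_i g_K(S_i)\Big)\ge\Big(1-\frac\varepsilon2\Big)^2\mathrm{OPT}\ge(1-\varepsilon)\,\mathrm{OPT}.$$
Some outcome has at least this value, and so does the output.

**Running time.** In every call, $|B|\le k^2L+k\Delta\le7dk^3/\varepsilon$. Put
$$M=(1+7dk^3/\varepsilon)^k=(1+dk/\varepsilon)^{O(k)}.$$
There are at most $M$ calls and at most $nM$ blocks. Each call scans the blocks $kL\le M$ times and evaluates at most $M$ sets in Step 3.

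Computing $D$, or one value of $F$ or $g_K$, takes polynomially many membership tests and operations on rationals of polynomial bit length. The relations are accessed in no other way. The total time is $M^3\ell^{O(1)}$, which proves part (a). ∎

## 3. Hardness: proof of part (b)

Let $P\in\Gamma_+$ be a relation that is not Direct, and let $Q\in\Gamma_+$ be one that is not Rooted. They may be equal.

We will represent every vertex and every edge of a graph by a group of variables, all groups having the same size. The relation $Q$ will force a good solution to select whole groups. The relation $P$ will then count the incidences between selected edges and selected vertices.

### 3.1 Two conjunctions

Since $P$ is not Direct, there are a control $c$ and a set $J$ of other coordinates with
$$J+c\in P\qquad\text{and}\qquad \varnothing,\ \{c\},\ J\notin P. \tag{1}$$
In particular, $J\ne\varnothing$. The relation $Q$ also contains a conjunction.

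**Lemma 3.** *There are disjoint sets $A$ and $T$ of coordinates of $Q$, with $|A|\ge2$, such that:*

- *(i) for $A'\subseteq A$, we have $T\cup A'\in Q$ if and only if $A'=A$;*
- *(ii) no subset of $T$ belongs to $Q$;*
- *(iii) if $T\neq\varnothing$, then $Q$ has a witness.*

*Proof.* If some member of $Q$ consists only of controls, let $A$ be a minimal such member and let $T=\varnothing$. Then (i)–(iii) hold. Also $|A|\ge2$, since neither $\varnothing$ nor a single control belongs to $Q$.

Now assume that every member of $Q$ contains a witness. Then (iii) holds, and (ii) holds for every set $T$ of controls. We find a member $\beta\in Q$ and a set $T\subseteq\beta$ of controls such that
$$T+u\notin Q\quad\text{for every witness }u\in\beta. \tag{2}$$
Take $\alpha\in Q$ without a root, and let $\gamma$ be the set of controls in $\alpha$. If $\beta=\alpha$ and $T=\gamma$ satisfy (2), use them. Otherwise $\gamma+u\in Q$ for some witness $u\in\alpha$, and we put $\beta=\gamma+u$. Since $u$ is not a root of $\alpha$, some $T\subseteq\gamma$ has $T+u\notin Q$. This gives (2), because $u$ is the only witness in $\beta$.

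Let $A\subseteq\beta\setminus T$ be minimal with $T\cup A\in Q$. Then (i) holds. The set $A$ contains a witness, so (2) gives $|A|\ge2$. ∎

### 3.2 The construction

Let $G=(V,E)$ be a simple graph in which we seek a clique of size $k$. We may assume $k\ge4$. In this section the budget is called $k'$. Put
$$q=|A|,\qquad N=k+\binom k2,\qquad h=5k+d,\qquad \lambda=\frac1h\binom hq .$$
Since $2\le q\le d\le h-2$, we have $\lambda\ge(h-1)/2\ge(5k+1)/2>2k+2$. Define the integers
$$k'=|T|+Nh,\qquad W=k'(\lambda h+2),\qquad t=|T|\,W+\lambda Nh+k(k-1).$$

Create a *group* $Z_a$ of $h$ variables for each $a\in V\cup E$, and one variable, called a *pin*, for each coordinate in $T$. Add the following constraints, each of weight $1$. Every coordinate not mentioned receives a new *dummy* variable that occurs nowhere else.

- **Group constraints.** For each $a\in V\cup E$ and each $q$-element subset of $Z_a$, add one $Q$-constraint. It has that subset at the coordinates $A$, in any order, and the pins at the coordinates $T$.
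- **Incidence constraints.** For each edge $e$ and each endpoint $v$ of $e$, add one $P$-constraint. It has any $|J|$ distinct variables of $Z_e$ at the coordinates $J$, and any variable of $Z_v$ at $c$.
- **Pin constraints.** For each pin, add $W$ constraints with relation $Q$ that have this pin at a witness coordinate. This is possible by (iii).

No constraint repeats a variable, and no two constraints have the same set of variables. Indeed, a pin constraint has a dummy of its own, since $Q$ has arity at least $2$. A group constraint meets exactly one group, in the subset that defines it. An incidence constraint meets exactly the two groups that define it.

**Claim.** *$G$ has a $k$-clique if and only if $\mathrm{OPT}\ge t$.*

The claim implies part (b). For fixed $\Gamma$, the instance is built in time polynomial in $|V|+k$, and $k'$ and $t$ are computable functions of $k$. Run an EPAS with $\varepsilon=1/(2t)$. If $\mathrm{OPT}\ge t$, the returned value is an integer that is at least $t-\frac12$, and hence at least $t$. If $\mathrm{OPT}<t$, the returned value is less than $t$. This decides Clique in FPT time, so $\mathsf{FPT}=\mathsf{W[1]}$.

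### 3.3 Proof of the claim

Given a $k$-clique, select the pins and the $N$ groups of its vertices and edges. This uses $k'$ variables. It satisfies $|T|W$ pin constraints, $N\binom hq=\lambda Nh$ group constraints, and $k(k-1)$ incidence constraints. So $\mathrm{OPT}\ge t$.

Conversely, let $|S|\le k'$ and $F(S)\ge t$. Let $r$ be the number of selected dummies. Call a constraint *clean* if it contains no selected dummy. At most $r$ constraints are not clean.

Say that a group constraint *belongs* to the group that defines it, and that the two incidence constraints of an edge $e$ *belong* to $Z_e$. At most $\lambda h+2$ constraints belong to any one group. By (ii) and (1),
$$\text{a clean constraint that belongs to a group disjoint from } S \text{ is unsatisfied.} \tag{3}$$

**Step 1: all pins are selected.** Suppose that some pin is not selected. Its clean pin constraints see $\varnothing$ and are unsatisfied. At most $k'-r$ groups meet $S$, so (3) gives
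$$F(S)\le(|T|-1)W+r+(k'-r)(\lambda h+2)\le|T|\,W<t,$$
a contradiction. Hence all pins are selected, and the groups contain at most $Nh-r$ selected variables in total.

**Step 2: apart from the pins, $S$ consists of whole groups.** Consider a group with $s$ selected variables. Call it *full* if $s=h$ and *partial* if $0<s<h$. By (i), at most $\binom sq$ of its clean group constraints are satisfied. This number equals $\lambda s$ when $s\in\{0,h\}$. For a partial group, $q\ge2$ gives
$$\binom sq\le\frac{s(s-1)}{h(h-1)}\binom hq\le\lambda(s-1).$$
So if there are $p$ partial groups, at most $\lambda(Nh-r-p)$ clean group constraints are satisfied.

Let $I$ be the number of satisfied clean incidence constraints. Then
$$t\le F(S)\le|T|\,W+r+\lambda(Nh-r-p)+I.$$
At most $N$ groups are full, so (3) gives $I\le2(N+p)$. Substituting the value of $t$, we obtain
$$k(k-1)+(\lambda-1)r+\lambda p\ \le\ I\ \le\ 2N+2p .$$
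Since $2N=k(k-1)+2k$, this implies $(\lambda-2)(r+p)\le2k$. But $\lambda-2>2k$. Hence $r=p=0$ and $I\ge k(k-1)$.

**Step 3: the selected vertices form a clique.** Let $V'$ and $E'$ be the sets of vertices and edges whose groups are full. Put $x=|V'|$, so that $|E'|\le N-x$. Let $m\le\binom x2$ be the number of edges of $G[V']$.

By Step 2, each incidence constraint sees one of the four sets in (1). So $I$ counts the pairs $(e,v)$ with $e\in E'$ and $v\in e\cap V'$. We use this twice.

First, $k(k-1)\le I\le2|E'|$. Thus $|E'|\ge\binom k2$, and so $x\le k$.

Second, an edge of $E'$ is counted twice only if it lies in $G[V']$. Thus $k(k-1)\le I\le|E'|+m\le N-x+m$, which rearranges to
$$\binom k2-k\ \le\ m-x\ \le\ \binom x2-x .$$
The leftmost expression minus the rightmost equals $(k-x)(k+x-3)/2$. This is positive when $x<k$, because $k\ge4$. Therefore $x=k$ and $m=\binom k2$, so $V'$ is a $k$-clique. This proves the claim and part (b). ∎
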